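\documentclass[aps,prd,a4paper,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ct}{\chi_{\mathrm{top}}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\tW}{\widetilde W}
\newcommand{\avr}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Exact caloron determinant and suppression of the topological susceptibility\\
in chirally imbalanced QCD at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlocal Nambu--Jona-Lasinio model at finite temperature and lattice QCD at zero
temperature both find that a chiral chemical potential $\mu_5$ increases the topological
susceptibility $\ct$. We compute this response in QCD at high temperature, to leading order
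in the coupling and the quark masses and to all orders in $\mu_5/T$. We reduce the dependence
of the light-quark determinant on the vector and chiral chemical potentials, in a caloron of
any size, to one integral of elementary functions. We then prove that the leading-order $\ct$
strictly decreases with $|\mu_5|$ for $N_c\geq3$ colors and $1\leq N_f\leq N_c$ flavors.
The enhancement is therefore reversed in the hot plasma. For $N_c=3$ and $N_f=2$ the relative
change at small $\mu_5$ is $-2C(\mu_5/\pi T)^2$ with $C>0.30$, and $\ct$ falls as
$\mu_5^{-23/3}\ln^2(\mu_5/T)$ at large $\mu_5$. The ultraviolet divergence of the chiral
density cancels from these results.
\end{abstract}


\maketitle

\section{Introduction}

The axial anomaly ties the chirality of quarks to the topology of the gluon field. A field
with nonzero topological charge supports quark zero modes of definite handedness, and these
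control its weight in the partition function~\cite{tHooft}. An imbalance between right- and
left-handed quarks should therefore change the fluctuations of the topological charge. These
fluctuations are measured by the topological susceptibility $\ct$, which also serves as a
probe of $U(1)_A$ breaking in hot matter; see Refs.~\cite{Bonanno,Ding} for recent reviews.

The imbalance is usually introduced through a chiral chemical potential $\mu_5$~\cite{FKW}.
There is good evidence that $\mu_5$ favors the spontaneous breaking of chiral
symmetry~\cite{BragutaKotov}. The crossover temperature rises with $\mu_5$ on the
lattice~\cite{Braguta}, and at very large $\mu_5$ a condensate is expected to form by pairing
at the Fermi surface~\cite{HanadaYamamoto}.

Less is known about the axial sector. In a local Nambu--Jona-Lasinio (NJL) model, $\ct$ grows
with $\mu_5$ at low temperature and decreases near the crossover~\cite{Gatto}. Ruggieri,
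Chernodub and Lu~\cite{RCL} attributed the decrease to the local interaction and its
regulator. With a nonlocal model they found that $\ct$ grows at every temperature they
studied, and that the axial crossover moves to higher temperature with curvature
$\kappa_5\simeq-0.011$. They also showed that the chiral density of massive quarks is
ultraviolet divergent, and proposed a subtraction. Lattice simulations at zero temperature
find a growing $\ct$ as well~\cite{Astrakhantsev}. To our knowledge, the $\mu_5$ dependence
of $\ct$ at nonzero temperature has not been computed in QCD itself.

In this article we carry out that computation at high temperature, where $\ct$ is given by
periodic instantons, or calorons~\cite{HS,GPY,BN}. Their one-loop weight is known at
$\mu_5=0$, and a vector chemical potential $\mu$ is known to suppress an instanton of size
$\rho$ by $\exp(-N_f\rho^2\mu^2)$~\cite{Carvalho,SS}. We show that $\mu_5$ produces the same
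suppression, multiplied by an enhancement factor equal to the squared norm of the quark zero
mode. We evaluate this factor exactly. It wins for small calorons, but we prove that it loses
after the integration over sizes, for every value of $\mu_5/T$.

The article is organized as follows. In Section~\ref{sec:theory} we derive the quark
determinant, Eq.~\eqref{eq:main}, and relate it to the divergence of the chiral density. In
Section~\ref{sec:results} we prove the monotonic decrease of $\ct$, Eq.~\eqref{eq:mono}, and
obtain its behavior at small and large $\mu_5$. Section~\ref{sec:concl} contains our
conclusions.

\section{The theory}
\label{sec:theory}

\subsection{Thermodynamic potential}

We consider $SU(N_c)$ gauge theory with $N_f$ light quarks at temperature $T=1/\beta$. In terms
of two-component spinors, the Euclidean Lagrangian of one flavor is
\be
{\cal L}_q=\psi_R^\dagger W(a)\psi_R-\psi_L^\dagger\tW(b)\psi_L
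+m\,(\psi_L^\dagger\psi_R+\psi_R^\dagger\psi_L),
\ee
where $D_\mu=\partial_\mu+A_\mu$ and
\be
W(a)=D_4-i\bm\sigma\cdot\bm D-a,\qquad
\tW(b)=-D_4-i\bm\sigma\cdot\bm D-b,\qquad
a=\mu_5+\mu,\quad b=\mu_5-\mu .
\ee
It will be useful to let $a$ and $b$ be independent complex numbers. Note that
$W(a)^\dagger=\tW(a^*)$.

As in Refs.~\cite{RCL,Astrakhantsev}, $\mu_5$ is the coupling of the gauge-invariant axial
density, and we use a gauge-invariant regulator. With this definition there is no equilibrium
chiral magnetic current~\cite{Brandt}, and hence no induced static Chern--Simons term. The
system is different from the nonequilibrium chiral plasma, which is unstable~\cite{AY}.

For $T\gg\Lambda_{\rm QCD},m$ the thermodynamic potential at vacuum angle $\theta$ is
\be
\Omega(\theta)=\Omega(0)+\ct\,(1-\cos\theta),\qquad
\ct=2\int_0^\infty d\rho\,n(\rho),
\label{eq:Omega}
\ee
where $n(\rho)$ is the density of calorons with trivial holonomy. The holonomy remains trivial
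at $\mu_5\neq0$: for each eigenvalue $i\varphi$ of a constant $A_4$, with $|\varphi|\leq\pi T$,
the chiral chemical potential adds $N_f\mu_5^2\varphi^2/2\pi^2\geq0$ to the one-loop potential.

The caloron is built from the harmonic function~\cite{HS}
\be
\Pi=1+\rho^2h,\qquad h=\sum_{k\in\mathbb Z}\frac{1}{r^2+(\tau-k\beta)^2},
\ee
where $r=|\bm x|$ and $\tau=x_4$. We use the dimensionless variables
\be
\xi=(\pi\rho T)^2,\qquad u=\pi Tr,\qquad \nu=\frac{\mu_5}{\pi T},\qquad z=\nu^2,\qquad
\hat\mu=\frac{\mu}{\pi T}.
\ee
At $\mu=\mu_5=0$ the one-loop density is~\cite{GPY} (see Eqs.~(2.4)--(2.7) of Ref.~\cite{BN})
\be
n(\rho)\,d\rho\propto T^{-2p}\,w(\xi)\,d\xi,\qquad
w(\xi)=\xi^{p-1}e^{-c\,\xi-\eta\cA(\xi)},
\label{eq:w}
\ee
with
\be
p=\frac{11N_c+N_f-12}{6},\qquad c=\frac{2N_c+N_f}{3},\qquad \eta=1+\frac{N_c-N_f}{6},
\ee
and
\be
\cA(\xi)=\frac{1}{16\pi^2}\left[\int_{S^1\times\mathbb R^3}|\partial\ln\Pi|^4
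-\int_{\mathbb R^4}|\partial\ln\Pi_0|^4\right],\qquad \cA(0)=0 .
\label{eq:A}
\ee
Here $\Pi_0=1+\rho^2/x^2$, and $\cA$ is called $12A$ in those references. The prefactor in
Eq.~\eqref{eq:w} contains the coupling and the product of the quark masses at a fixed
renormalization scale. It cancels in all ratios below.

At one loop, the chemical potentials enter only through the quark determinant. In the caloron
field $W$ has index one. The operators $\tW W$ and $W\tW$ have the same nonzero spectrum, and
only the first has a zero mode, so one flavor contributes $m\det(m^2+W\tW)$. To leading order
in $m$ this is proportional to $m\,e^{\Gamma(a,b)}$, with
\be
\Gamma(a,b)=\sum_i c_i\,\Tr'\ln\left[M_i^2+W(a)\tW(b)\right].
\label{eq:Gamma}
\ee
The term $i=0$ has $c_0=1$ and $M_0=0$, and the others are Pauli--Villars regulators. The prime
means that the free value, at the same $T$, $a$ and $b$, is subtracted. Each flavor thus
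multiplies $n(\rho)$ by
\be
\cD=e^{\Gamma(a,b)-\Gamma(0,0)} .
\ee

\subsection{Quark determinant}

We find $\cD$ in three steps. We first compute the overlap of two zero modes. We then show that
this overlap fixes $\partial_a\partial_b\Gamma$. The remaining freedom is fixed on the line
$b=-a$, where the chemical potential is purely vector.

\subsubsection{Overlap of the zero modes}

Only an $SU(2)$ color doublet feels the caloron. Let $e_\mu=(-i\bm\sigma,1)$ be the unit
quaternions and $\bar e_\mu$ their conjugates. A Weyl doublet is a quaternion $\psi$ with
complex coefficients, on which color acts from the left and spin from the right. Then
\be
W(a)\psi=(D_\mu\psi)\,\bar e_\mu-a\psi,\qquad
A_\mu=\tfrac14(e_\mu\bar e_\nu-e_\nu\bar e_\mu)\,\partial_\nu\ln\Pi .
\ee
The identities $e_\mu q\bar e_\mu=2(q+\bar q)$ and $\bar e_\mu q\bar e_\mu=-2\bar q$ give, for a
scalar function $f$ and away from the pole of $\Pi$,
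\be
W(0)\left[\Pi^{1/2}e_\nu\partial_\nu f\right]=\Pi^{-1/2}\,\partial^2(\Pi f).
\ee
The zero mode of $W(a)$ is therefore
\be
\phi_a=\frac{e^{a\tau}}{2\pi\rho}\,\Pi^{1/2}e_\nu\partial_\nu f_a,\qquad
f_a=\frac{e^{-a\tau}\Phi_a}{\Pi},
\ee
where $\Phi_a$ is antiperiodic and $e^{-a\tau}\Phi_a$ is harmonic with the same pole as $\Pi$.
With $\omega_n=(2n+1)\pi T$ and $\vartheta=2\pi T\tau$,
\be
\Phi_a=\frac{2\pi T\rho^2}{r}\sum_{n\geq0}e^{-\omega_nr}\cos(\omega_n\tau-ar)
=\frac{2\xi}{u}\,
\frac{\cos(ar)\sinh u\,\cos\frac\vartheta2+\sin(ar)\cosh u\,\sin\frac\vartheta2}
{\cosh2u-\cos\vartheta}.
\label{eq:Phi}
\ee
This mode was obtained in Ref.~\cite{Cristoforetti}. It is holomorphic in $a$, and it decays
exponentially for $|\im a|<\pi T$.

We need the overlap
\be
\cN(a,b)=\int d^4x\,\tr\,\phi_{b^*}^\dagger\phi_a
=\frac{1}{4\pi^2\rho^2}\int d^4x\,e^{(a+b)\tau}\,2\Pi\,\partial_\nu f_a\partial_\nu f_b .
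\ee
Since $\Pi$, $\Pi f_a$ and $\Pi f_b$ are harmonic, we have
$2\Pi\,\partial_\nu f_a\partial_\nu f_b=\partial^2(\Pi f_af_b)$. Identities of this type are
familiar for zero-mode densities~\cite{GarciaPerez}. The integrand becomes
\be
\left[(\partial_\tau-a-b)^2+\nabla^2\right]\frac{\Phi_a\Phi_b}{\Pi}.
\ee
The function $\Phi_a\Phi_b/\Pi$ is periodic, decays at large $r$, and behaves as $\rho^2/x^2$ at
the origin. The total derivatives therefore leave only the flux $4\pi^2\rho^2$ from a small
sphere around the origin, and
\be
\cN(a,b)=1+\frac{(a+b)^2}{4\pi^2\rho^2}\int d^4x\,\frac{\Phi_a\Phi_b}{\Pi}.
\ee

To integrate over $\tau$, write $\Pi=(Y-\cos\vartheta)/(X-\cos\vartheta)$ with $X=\cosh2u$ and
$Y=X+(\xi/u)\sinh2u$. The cross terms in $\Phi_a\Phi_b$ are odd in $\vartheta$. For the other
terms we use
\be
\int_{-\pi}^{\pi}\frac{d\vartheta}{2\pi}\,
\frac{1\pm\cos\vartheta}{(X-\cos\vartheta)(Y-\cos\vartheta)}
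=\frac{\pm1}{Y-X}\left[\sqrt{\frac{X\pm1}{X\mp1}}-\sqrt{\frac{Y\pm1}{Y\mp1}}\right].
\ee
The result is
\be
\cN(a,b)=1+\left(\frac{a+b}{\pi T}\right)^{2}\int_0^\infty u\,du
\left[\left(1-\frac1R\right)\cos ar\cos br+(R-1)\sin ar\sin br\right],
\label{eq:Nab}
\ee
where
\be
R=\sqrt{\frac{(Y-1)(X+1)}{(Y+1)(X-1)}}=\sqrt{\frac{u+\xi\coth u}{u+\xi\tanh u}}>1 .
\label{eq:R}
\ee

\subsubsection{Factorization}

At $a=b=0$, self-duality gives $W\tW=-D^2$. This operator is strictly positive for antiperiodic
fields, so $W\tW$ is invertible for small $a$ and $b$. Define
$G_M=(M^2+W\tW)^{-1}$ and $\widetilde G_M=(M^2+\tW W)^{-1}$. From $\partial_a(W\tW)=-\tW$ and
$\partial_bG_M=G_MWG_M$ we get
\be
\partial_a\partial_b\,\Tr\ln(M^2+W\tW)=-\partial_b\Tr(\tW G_M)
=\Tr\left[(1-\tW G_MW)\,G_M\right].
\label{eq:mixed}
\ee
These manipulations are understood within the regulated sum~\eqref{eq:Gamma}. They produce no
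terms at spatial infinity: $A_\mu=O(r^{-2})$ and the color trace removes the terms linear in
$A_\mu$, so the subtracted densities fall as $r^{-4}$.

For $M\neq0$, Eq.~\eqref{eq:mixed} reads
\be
\partial_a\partial_b\,\Tr\ln(M^2+W\tW)=M^2\,\Tr\,(\widetilde G_MG_M).
\label{eq:massive}
\ee
At large $M$, the trace of the diagonal kernel of $\widetilde G_MG_M$ has an expansion in local
gauge-invariant operators, with coefficients polynomial in $a$ and $b$. The kernel is
dimensionless, and the lowest field-dependent operators are quadratic in the field strength, so
they carry a factor $M^{-4}$. After the free term is subtracted, Eq.~\eqref{eq:massive} is
$O(M^{-2})$. The regulators therefore do not contribute to $\partial_a\partial_b\Gamma$.

For $M=0$, the operator $1-\tW G_0W$ vanishes in the free theory. In the caloron field it is
the projector $|\phi_a\rangle\langle\phi_{b^*}|/\cN$ onto the kernel of $W$ along the range of
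$\tW$. Hence
\be
\partial_a\partial_b\Gamma=\frac{\langle\phi_{b^*}|G_0|\phi_a\rangle}{\cN(a,b)}.
\ee
Next we differentiate $W|\phi_a\rangle=0$ and $\langle\phi_{b^*}|\tW=0$, which gives
\be
\partial_a|\phi_a\rangle=(\tW G_0+\alpha)|\phi_a\rangle,\qquad
\partial_b\langle\phi_{b^*}|=\langle\phi_{b^*}|(G_0W+\alpha'),
\ee
for some numbers $\alpha$ and $\alpha'$. It follows that $\partial_a\cN=\alpha\cN$,
$\partial_b\cN=\alpha'\cN$ and
$\partial_a\partial_b\cN=\langle\phi_{b^*}|G_0|\phi_a\rangle+\alpha\alpha'\cN$. Therefore
\be
\partial_a\partial_b\left(\Gamma-\ln\cN\right)=0 .
\label{eq:fact}
\ee
The idea of recovering a determinant from such a mixed derivative is due to
Quillen~\cite{Quillen}, who used it in two dimensions.

The function $\Gamma$ has two symmetries. Hermitian conjugation gives
$\Gamma(a,b)^*=\Gamma(b^*,a^*)$, while conjugation of the complex coefficients of $\psi$ gives
$\Gamma(a,b)^*=\Gamma(a^*,b^*)$. Thus $\Gamma(a,b)=\Gamma(b,a)$. The inversion $x\to-x$ leaves
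the caloron invariant and maps $W(a)$ to $-W(-a)$ and $\tW(b)$ to $-\tW(-b)$, so that
$\Gamma(a,b)=\Gamma(-a,-b)$. The overlap~\eqref{eq:Nab} has the same symmetries, and
$\cN(a,-a)=1$. The solution of Eq.~\eqref{eq:fact} is then
\be
\Gamma(a,b)=\ln\cN(a,b)+\tfrac12\Gamma(a,-a)+\tfrac12\Gamma(b,-b).
\label{eq:fact2}
\ee

\subsubsection{Vector chemical potential}

The Gaussian dependence of $\Gamma(a,-a)$ is known~\cite{Carvalho,SS}. We need it to be exact at
every $\rho T$, so we derive it here with the method of images of Ref.~\cite{GPY}.

For $a=-b=i\zeta$ we have $W\tW=-(D_4-i\zeta)^2-\bm D^2$ on each of the two spin components. Let
$\Delta$ be the Green function of $-D^2$ on $\mathbb R^4$ in the periodic background, and define
\be
j(s)=\tr\,D_4\Delta(x,x')\big|_{x=(\bm x,\tau+s),\;x'=(\bm x,\tau)} .
\ee
Its free value is $j_0(s)=-1/(\pi^2s^3)$. Summing over antiperiodic images gives
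\be
\frac{d}{d\zeta}\Gamma(i\zeta,-i\zeta)
=4i\sum_{n\neq0}(-1)^ne^{in\beta\zeta}\int d^4x\,\left[j(n\beta)-j_0(n\beta)\right].
\label{eq:images}
\ee
The regulated $n=0$ term does not depend on $\zeta$, and it vanishes because $\Gamma$ is even in
$\zeta$. The images of the regulator fields vanish as $M_i\to\infty$.

The Green function is~\cite{Brown}
\be
\Delta(x,x')=\frac{F(x,x')}{4\pi^2(x-x')^2\sqrt{\Pi(x)\Pi(x')}},\qquad
F=1+\rho^2\sum_k\frac{x_k\,\bar x'_k}{|x_k|^2|x'_k|^2},
\ee
where $x_k=x_\mu e_\mu-k\beta$. At equal spatial points, only one imaginary quaternion appears,
$\hat e=e_jx_j/r$, with $\hat e^2=-1$. In particular $A_4=-\frac12\hat e\,\partial_r\ln\Pi$.
Partial fractions give
\be
F=1+q\left[P(\tau)-\bar P(\tau+s)\right],\qquad q=\frac{1}{s-2\hat er},\qquad
P(\tau)=\pi T\rho^2\cot\pi T(\tau+\hat er).
\ee
The coefficient of $\hat e$ in $P$ is $-V$, where $V=r(\Pi-1)$. Using the Cauchy--Riemann
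equations for $P$, we find at $s=n\beta$
\be
F=1-2\hat e\,qV,\qquad \partial_sF=\partial_r(qV)-\hat e\,q\,\partial_\tau V .
\ee
Terms that contain $\partial_\tau\Pi$ are odd in $\tau$ and integrate to zero. We drop them and
set $B=(\Pi-1)/[\Pi(s^2+4r^2)]$, so that $\re(qV)/\Pi=rsB$ and $\re F/\Pi=1-s^2B$. Then
\be
2\pi^2(j-j_0)=\frac{1}{s^2}\,\partial_r\frac{\re(qV)}{\Pi}
-\frac{2}{s^3}\left(\frac{\re F}{\Pi}-1\right)
=\frac{1}{s\,r^2}\,\partial_r(r^3B).
\ee
Since $r^3B\to\pi T\rho^2/4$ at large $r$, the integral in Eq.~\eqref{eq:images} equals
$\rho^2/(2n\beta)$. A finite radius only multiplies the $n$th term by a bounded factor that is
monotonic in $|n|$, so the large-radius limit commutes with the sum. For $|\zeta|<\pi T$,
\be
\frac{d}{d\zeta}\Gamma(i\zeta,-i\zeta)
=-4T\rho^2\sum_{n\geq1}\frac{(-1)^n\sin n\beta\zeta}{n}=2\rho^2\zeta ,
\qquad\text{so that}\qquad
\Gamma(a,-a)=\Gamma(0,0)-\rho^2a^2 .
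\label{eq:vector}
\ee

\subsubsection{Closed form}

Equations~\eqref{eq:Nab}, \eqref{eq:fact2} and \eqref{eq:vector} give the weight of one flavor:
\be
\boxed{\;
\begin{aligned}
\cD&=e^{-\rho^2(\mu^2+\mu_5^2)}\,\cN,\\
\cN&=1+2\nu^2\int_0^\infty u\,du\left[\left(R-\frac1R\right)\cos2\hat\mu u
-\left(R+\frac1R-2\right)\cos2\nu u\right].
\end{aligned}\;}
\label{eq:main}
\ee
We derived this for small $a$ and $b$. The free symbol $i\omega_n-a+\bm\sigma\cdot\bm p$ is
invertible for $|\im a|<\pi T$. The operators $W$ and $\tW$ are thus holomorphic Fredholm
families, and $e^\Gamma$ is holomorphic, throughout $|\im a|,|\im b|<\pi T$. The same is true of
the right-hand side of Eq.~\eqref{eq:main}, which therefore holds for all real $\mu$ and
$\mu_5$. It is even in $\mu_5$, so by parity it also applies to the anticaloron.

\subsection{Chiral density}
\label{sec:n5}

The identity~\eqref{eq:massive} contains the divergence of the chiral density
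$n_5=-\partial\Omega/\partial\mu_5$. Apply it to free quarks of mass $m$ at $T=0$, where the
vector susceptibility vanishes, and use
$\partial^2/\partial\mu_5^2-\partial^2/\partial\mu^2=4\partial_a\partial_b$. To first order in
$\mu_5$, each flavor gives
\be
n_5=8N_c\,\mu_5m^2\int\frac{d^4p}{(2\pi)^4}\frac{1}{(p^2+m^2)^2}
\simeq\frac{N_c}{\pi^2}\,\mu_5m^2\ln\frac{\Lambda_{\rm UV}}{m},
\label{eq:n5div}
\ee
in agreement with Ref.~\cite{RCL}.

We saw that the field-dependent part of Eq.~\eqref{eq:massive} is ultraviolet finite. The
divergence~\eqref{eq:n5div} is therefore the same in every topological sector, and it cancels
in $\cD$ together with any finite counterterm chosen to subtract it. The $\theta$ dependence of
the chiral density,
\be
n_5(\theta)-n_5(0)=-(1-\cos\theta)\,\frac{\partial\ct}{\partial\mu_5},
\ee
is finite and needs no such prescription.

\section{Results}
\label{sec:results}

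From now on we set $\mu=0$ and take $\nu\geq0$. The leading-order susceptibility is
\be
\frac{\ct(T,\mu_5)}{\ct(T,0)}=\frac1Z\int_0^\infty d\xi\,w(\xi)\,
\left[e^{-z\xi}\cN(\xi,z)\right]^{N_f},\qquad Z=\int_0^\infty d\xi\,w(\xi).
\label{eq:ratio}
\ee
It is convenient to rewrite Eq.~\eqref{eq:Nab} as
\be
\cN=1+z\,k(\xi)+4z\int_0^\infty du\,U\sin^2\nu u,\qquad
k(\xi)=4\int_0^\infty u\,du\left(1-\frac1R\right),\qquad
U=u\left(R+\frac1R-2\right).
\label{eq:Nk}
\ee
Since $R>1$ and $R$ increases with $\xi$, we have $\cN\geq1$, and $\cN$ is nondecreasing in
$\xi$. The sign of the response is decided by the competition between $\cN$ and $e^{-z\xi}$.

\subsection{Small and large calorons}

Let $t=\tanh u$. From Eq.~\eqref{eq:R},
\be
R^2-1=\frac{2\xi}{(u+\xi t)\sinh2u}\leq\frac{\xi}{u^2}.
\ee
Inserting $R\leq\sqrt{1+\xi/u^2}$ into $U$ gives $\int U\,du\leq\xi/2$. The region $u<\sqrt\xi$
contributes at most $2\xi$ to $k$. For $u>\sqrt\xi$ and $\xi\leq1$ we have
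$1-1/R=\xi[1+O(\xi)]/(u\sinh2u)+O(\xi^2/u^4)$. Hence, uniformly in $z$,
\be
\cN=1+z\left[\xi\ln\frac1\xi+O(\xi)\right],\qquad \xi\leq1 .
\label{eq:small}
\ee
Sufficiently small calorons are enhanced, with
$\cD\simeq1+2\rho^2\mu_5^2\ln(1/\rho T)$. The divergence of the norm as $T\to0$ is the
pairing singularity of the Fermi surface noted in Ref.~\cite{Cristoforetti}.

This limit can be checked independently. A small instanton feels the quark condensate through
the replacement $m\to m-(2\pi^2\rho^2/N_c)\avr{\bar qq}$~\cite{SVZ}. For $m\ll T$ the
logarithm in Eq.~\eqref{eq:n5div} is cut off by $T$, so
$\avr{\bar qq}=\partial\Omega/\partial m$ contains the term
$-(N_c/\pi^2)\,m\mu_5^2\ln(\Lambda_{\rm UV}/T)$. Setting $\Lambda_{\rm UV}\sim1/\rho$ reproduces
the logarithm in Eq.~\eqref{eq:small}, with the same coefficient.

For $\xi\to\infty$ we have $R\to\coth u$. Then $R-1/R=2/\sinh2u$ and $U=4u/(e^{4u}-1)$, and the
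integral in Eq.~\eqref{eq:main} is elementary:
\be
\cN(\xi,z)\leq\cN(\infty,z)=\left(\frac{\mu_5}{2T}\coth\frac{\mu_5}{2T}\right)^2 .
\ee
The enhancement saturates, so large calorons are suppressed by the Gaussian factor.

\subsection{Bounds on the caloron weight}

To find the net effect we need a lower bound on the typical caloron size and upper bounds on
$\cN$ and its growth with $z$. Brackets $\avr{\cdots}$ now denote the average over $\xi$ with the
normalized integrand of Eq.~\eqref{eq:ratio}.

\subsubsection{Mean size}

Put $\epsilon=\rho^{-2}$, so that $\partial\ln\Pi=\partial h/(h+\epsilon)$. After one derivative
with respect to $\epsilon$, the two integrals in Eq.~\eqref{eq:A} converge separately, and
\be
-\xi\cA'(\xi)=1-\frac{\epsilon}{4\pi^2}\int d^4x\,\frac{|\partial h|^4}{(h+\epsilon)^5}.
\ee
The triangle inequality gives $|\partial h|\leq2\sum_k|x_k|^{-3}\leq2h^{3/2}$. The flux of
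$\partial h$ through every level surface of $h$ is $4\pi^2$, so
$\int d^4x\,|\partial h|^2f(h)=4\pi^2\int_0^\infty f(v)\,dv$. The subtracted term is therefore
at most $4\epsilon\int_0^\infty v^3(v+\epsilon)^{-5}dv=1$, and
\be
0\leq-\xi\cA'(\xi)\leq1 .
\label{eq:Abound}
\ee
An integration by parts in Eq.~\eqref{eq:ratio} now shows that, for $\eta\geq0$, the mean
$\bar\xi=\avr\xi$ obeys
\be
(c+N_fz)\,\bar\xi=p+\avr{-\eta\,\xi\cA'+N_f\,\xi\,\partial_\xi\ln\cN}\geq p .
\label{eq:mean}
\ee

\subsubsection{Size of the overlap}

Write $1/R^2=(1-f)+ft^2$ with $f=\xi/(\xi+ut)$. Concavity of the square root gives
$1-1/R\leq f(1-t)$. By the Cauchy--Schwarz inequality, $f\leq(1-y)^2+y^2\xi/(ut)$ for any real
$y$. Choosing $y=3t^2/4$, we obtain
\be
k(\xi)\leq4I_0-6I_2+\frac94I_4+\frac94\,\xi\int_0^1\frac{t^3\,dt}{1+t},\qquad
I_n=\int_0^\infty u\,(1-t)\,t^n\,du .
\ee
Here $I_0=\pi^2/24$, and an integration by parts gives
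$(n+1)(I_n+I_{n+1})=\int_0^1dt\,(1-t^{n+1})/(1-t^2)$. Thus $I_2=I_0+\frac12-\ln2$ and
$I_4=I_0+\frac23-\frac43\ln2$, so that
\be
k(\xi)\leq\frac{\pi^2}{96}+3\ln2-\frac32+\frac94\left(\frac56-\ln2\right)\xi
<k_0+k_1\xi,\qquad k_0=0.683,\quad k_1=0.316 .
\label{eq:kbound}
\ee

For $U$ we use $R+1/R-2\leq\frac14(R-1/R)^2$ and $(u+\xi t)(u+\xi/t)\geq u\xi(1+t)^2/t$:
\be
U\leq\frac{u\,\xi^2(1/t-t)^2}{4(u+\xi t)(u+\xi/t)}\leq\frac{\xi(1-t)^2}{4t}
=\frac{\xi}{e^{4u}-1},\qquad
4\int_0^\infty u^2U\,du\leq\frac{\zeta(3)}{8}\,\xi<\delta\,\xi,\qquad \delta=0.151 ,
\ee
where $\zeta(3)$ is the value of the Riemann zeta function. Define
\be
E=\cN-z\,\partial_z\cN=1-2z\int_0^\infty du\,U\,\nu u\sin2\nu u .
\ee
With $|\sin y|\leq|y|$, the last three equations and Eq.~\eqref{eq:Nk} give
\be
\cN\leq1+z(k_0+k_1\xi)+\delta z^2\xi,\qquad E\geq1-\delta z^2\xi .
\label{eq:NE}
\ee

\subsubsection{Growth of the overlap}

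At large $z$ we also need the bound
\be
E\geq0 .
\label{eq:Epos}
\ee
To prove it, continue $R$ to $\re u>0$. There, both $u+\xi\coth u$ and $u+\xi\tanh u$ have
positive real part. Hence $R$ is holomorphic with $\re R>0$, and the same is true of $R+1/R$.
This function is real on the positive axis and bounded as $u\to+\infty$. By the Herglotz
representation theorem,
\be
R+\frac1R=\int_{[0,\infty)}d\sigma(v)\,\frac{u}{u^2+v^2},\qquad
d\sigma\geq0,\qquad\int\frac{d\sigma(v)}{1+v^2}<\infty .
\label{eq:Herglotz}
\ee
In the sector $0\leq\arg u\leq\pi/4$, the function $U$ is bounded and decays exponentially. We
may therefore rotate the contour of $\int U\cos2\nu u\,du=\re\int Ue^{2i\nu u}du$ to the ray
$\arg u=\pi/4$. On that ray $|u^2/(u^2+v^2)|\leq\min(1,|u|^2/v^2)$, which allows us to insert
Eq.~\eqref{eq:Herglotz} and exchange the integrals. For $\nu>0$, along the ray,
\be
\re\!\int\frac{u^2e^{2i\nu u}}{u^2+v^2}\,du=-\frac\pi2\,v\,e^{-2\nu v},\qquad
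\int u\,e^{2i\nu u}\,du=-\frac{1}{4z}.
\ee
The second integral cancels the leading $1$ in Eq.~\eqref{eq:main}, and we are left with
\be
\frac{\cN}{z}=2\int_0^\infty u\,du\left(R-\frac1R\right)+\pi\int d\sigma(v)\,v\,e^{-2\nu v}.
\ee
The right-hand side is nonincreasing in $\nu$. Since $E=-z^2\partial_z(\cN/z)$, this proves
Eq.~\eqref{eq:Epos}.

\subsection{Topological susceptibility}

\subsubsection{Monotonic suppression}

We can now prove that the susceptibility~\eqref{eq:ratio} satisfies
\be
\boxed{\;\frac{\partial\ct}{\partial\mu_5}<0\quad\text{for all }\mu_5>0\;}
\label{eq:mono}
\ee
whenever
\be
\eta\geq0,\qquad p\geq c,\qquad p-N_f\geq c/6 .
\label{eq:cond}
\ee
These conditions read $N_f\leq N_c+6$, $7N_c\geq N_f+12$ and $31N_c\geq16N_f+36$. They hold for
all $N_c\geq3$ and $1\leq N_f\leq N_c$, and in particular for QCD with two or three light
flavors.

Let $s=z\bar\xi$, which is the mean value of $\rho^2\mu_5^2$. Differentiating
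Eq.~\eqref{eq:ratio} gives
\be
\frac{z}{N_f}\,\frac{\partial\ln\ct}{\partial z}=1-s-\avr{\frac E\cN}.
\label{eq:deriv}
\ee
If $s>1$, this is negative by Eq.~\eqref{eq:Epos}.

Suppose instead that $0<s\leq1$. By Eqs.~\eqref{eq:NE} and \eqref{eq:Epos},
\be
\frac E\cN\geq\max\left\{0,\;\frac{1-\delta z^2\xi}{1+k_0z+(k_1z+\delta z^2)\,\xi}\right\}.
\ee
The right-hand side is convex in $\xi$, so Jensen's inequality yields
\be
\avr{\frac E\cN}-(1-s)\geq\frac{1-\delta zs}{1+k_0z+k_1s+\delta zs}-(1-s)
=z\,\frac{\bar\xi\,(1-k_1+k_1s)-k_0(1-s)-\delta s(2-s)}{1+k_0z+k_1s+\delta zs}.
\ee
Equations~\eqref{eq:mean} and \eqref{eq:cond} give $\bar\xi\geq(p-N_fs)/c\geq1-\frac56s$. The
last numerator is therefore at least
\be
\left(1-\tfrac56s\right)(0.684+0.316\,s)-0.683\,(1-s)-0.151\,s(2-s)
\geq0.001+0.127\,s-0.113\,s^2>0 .
\ee
Thus Eq.~\eqref{eq:deriv} is negative in this case too, which proves Eq.~\eqref{eq:mono}.

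\subsubsection{Large chiral chemical potential}

For $z\to\infty$, substitute $\xi=y/z$ in Eq.~\eqref{eq:ratio}. By Eq.~\eqref{eq:small},
$\cN/\ln z\to y$ at fixed $y$. That equation for $\xi\leq1$, and the bounds~\eqref{eq:kbound} and
$\int U\,du\leq\xi/2$ for $\xi\geq1$, show that $\cN/\ln z$ is at most a constant times
$1+y+y|\ln y|$ when $z\geq2$. The factor $e^{-c\xi-\eta\cA}$ tends to one, and it is bounded
because of Eq.~\eqref{eq:Abound}. Dominated convergence gives
\be
\frac{\ct(T,\mu_5)}{\ct(T,0)}\simeq\frac{\Gamma_E(p+N_f)}{Z\,N_f^{\,p+N_f}}
\left(\frac{\pi T}{\mu_5}\right)^{2p}\left(2\ln\frac{\mu_5}{\pi T}\right)^{N_f},
\label{eq:large}
\ee
where $\Gamma_E$ is Euler's gamma function. For $N_c=3$ the susceptibility falls as
$\mu_5^{-23/3}\ln^2(\mu_5/T)$ with two flavors and as $\mu_5^{-8}\ln^3(\mu_5/T)$ with three. A
vector chemical potential gives the same powers without the logarithms.

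Equation~\eqref{eq:large} describes the normal phase. Gluon exchange near the Fermi surface
produces corrections in powers of $g^2\ln^2(\mu_5/T)$~\cite{Son}, where $g$ is the gauge
coupling. These eventually lead to the paired phase discussed in Ref.~\cite{HanadaYamamoto}. The
leading-order result should therefore be used for $g\ln(\mu_5/T)\ll1$.

\subsection{Lines of constant susceptibility}

At small $\mu_5$, Eqs.~\eqref{eq:ratio} and \eqref{eq:Nk} give
\be
\frac{\ct(T,\mu_5)}{\ct(T,0)}=1-N_fC\left(\frac{\mu_5}{\pi T}\right)^2+O(\mu_5^4),\qquad
C=\frac1Z\int_0^\infty d\xi\,w(\xi)\left[\xi-k(\xi)\right].
\ee
The number $C$ depends only on $N_c$ and $N_f$. For $\eta\geq0$, Eqs.~\eqref{eq:mean} and
\eqref{eq:kbound} imply
\be
C>0.684\,\frac pc-0.683 .
\ee
So $C>0$ whenever $p\geq c$, without the last condition in Eq.~\eqref{eq:cond}. This covers
$N_f\leq9$ for three colors and $N_f\leq2$ for two colors.

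Since $\ct(T,0)\propto T^{-2p}$ at this order, a line of constant $\ct$ in the $(\mu_5,T)$ plane
has the form
\be
\frac{T(\mu_5)}{T(0)}=1-\kappa_{\rm top}\frac{\mu_5^2}{T^2(0)}+\dots,\qquad
\kappa_{\rm top}=\frac{N_fC}{2\pi^2p}.
\ee
For three colors, $(p,c)=(23/6,\,8/3)$ with two flavors and $(4,\,3)$ with three, so that
\be
N_f=2:\quad C>0.30,\quad\kappa_{\rm top}>0.0079;\qquad\qquad
N_f=3:\quad C>0.229,\quad\kappa_{\rm top}>0.0086 .
\ee
In the same sign convention, the axial crossover of the nonlocal NJL model has
$\kappa_5=-0.0105(4)$~\cite{RCL}. The two curvatures refer to different lines at different
temperatures. In the model, $\mu_5$ postpones the drop of $\ct$ to higher temperature. In hot
QCD it makes $\ct$ reach a given value at a lower temperature.

\section{Summary and Conclusions}
\label{sec:concl}

We have computed the topological susceptibility of chirally imbalanced QCD at high temperature,
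with no model interaction and no fitted parameter. The calculation rests on
Eq.~\eqref{eq:main}, which gives the dependence of the light-quark determinant on $\mu$ and
$\mu_5$ for a caloron of any size. The determinant is the product of a Gaussian suppression and
the overlap of two zero modes.

The overlap enhances small calorons. It does so through the logarithm that makes the chiral
density diverge, now cut off by the caloron size. For the sizes that dominate at high
temperature the Gaussian is stronger, and the leading-order $\ct$ decreases with $|\mu_5|$ for
all $\mu_5/T$.

The growth of $\ct$ found in Ref.~\cite{RCL} therefore cannot persist to high temperature in
QCD. If the growth seen on the lattice at $T=0$~\cite{Astrakhantsev} is accepted, then
$\ct(T,\mu_5)-\ct(T,0)$ must change sign as the two-flavor theory is heated at fixed $\mu_5$.
The chiral chemical potential causes no sign problem, so this reversal and the bound on $C$ can
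be tested in simulations.

Our results hold to leading order in the coupling and in $m/T$. They do not locate the
temperature of the reversal, and they do not determine the curvature of the crossover itself.
Both questions require nonperturbative methods. A natural next step is to apply the
identity~\eqref{eq:fact} to calorons with nontrivial holonomy, which become relevant closer to
the crossover.

\end{document}
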